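\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\x}{\mathbf x}
\newcommand{\A}{\mathbf A}
\newcommand{\M}{\mathbf M}
\newcommand{\W}{\mathbf W}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact detection boundaries for regression coefficients\\ that react to past shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-varying regression when the coefficient path is smooth but may depend in an arbitrary way on past errors and regressors. For every Sobolev smoothness $s>0$ we find the minimax boundary for testing constancy, with its exact constant in closed form. For $s\le1/2$ there is a sharp threshold, below which a varying coefficient can produce exactly the same law of the data as a constant one. For $s>1/2$ we obtain the whole minimax power function, the exact price of not knowing $s$, and the effect of a delay in the feedback. The optimal tests allow serially dependent, nonstationary errors and regressors, as well as random nuisance coefficients. We also give root-$n$ estimates of constant coefficients and a consistent selection rule.
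\end{abstract}

\noindent\emph{Key words and phrases.} Endogenous parameter change, locally stationary processes, minimax hypothesis testing, sharp asymptotics, time-varying coefficient models.

\section{Introduction}

Regression relationships often change in response to what has just happened. Policy rules are revised after large forecast errors, and expected returns move with realized returns. Suppose that one realization of
\begin{equation}\label{model}
y_i=\x_i^\top\bb_i+e_i,\qquad i=1,\dots,n,
\end{equation}
is observed, where $\bb_i\in\mathbb R^p$ varies slowly but may be any function of the shocks up to time $i$. We refer to this as \emph{feedback}. For a nonzero row vector $\A$ put $\theta_i=\A\bb_i$. Our question is how much $\theta$ must vary before one can reject
\begin{equation}\label{null}
\theta_1=\cdots=\theta_n .
\end{equation}

For deterministic paths the answer is classical. In Gaussian noise, a signal of smoothness $s$ is detectable at $\mathcal L^2$-distance $n^{-2s/(4s+1)}$, which is smaller than the estimation error $n^{-s/(2s+1)}$ \cite{Ingster}. Ermakov \cite{Ermakov} found the exact minimax power, and adaptation to $s$ is treated in \cite{Spokoiny,IS}. Tests of this type for varying coefficients were developed in \cite{FZZ,ChenHong}. Zhang and Wu \cite{ZW} gave a theory of estimation, $\mathcal L^2$-testing and variable selection for (\ref{model}) with dependent, nonstationary regressors and errors. Zhou \cite{Zhou} showed that Ingster's rate survives in such a setting.

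Much applied work instead treats the coefficients as random \cite{Nyblom,GKY}, and in score-driven models \cite{CKL} they are updated by past errors. Rei\ss, Todorov and Tauchen \cite{RTT} regard constancy as a property of the realized path, as we do, and state Ingster's rate for H\"older paths in a high-frequency model. On the other hand, it has long been known that an autoregressive mean can leave the data white if its innovations are negatively correlated with the errors. This occurs for expected returns \cite{Campbell} and in all-pass models \cite{BDT}. Such examples do not say how much variation of a given smoothness can be concealed, or which test does best against it.

We answer both questions exactly. Let $L$ be the Sobolev radius of $\theta$, and suppose for the moment that the local asymptotic variance $v$ of (\ref{v}) is constant. With $\kappa=1/(2s)$, the squared detection boundary is
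\begin{equation}\label{summary}
\rho_n^2=\begin{cases}
(L^2\cos\pi s)^{1/(2s+1)}\,(2v/n)^{2s/(2s+1)},&s<1/2,\\[3pt]
L\,\{2\pi v/(n\log n)\}^{1/2},&s=1/2,\\[3pt]
\Big\{\dfrac{\sin\pi\kappa}{\kappa^\kappa(1-\kappa)^{1-\kappa}}\Big\}^{1/2}L^\kappa u^{1-\kappa}\,(v/n)^{1-\kappa/2},&s>1/2.
\end{cases}
\end{equation}
In the first two cases the minimax power at level $\alpha$ jumps from $\alpha$ to $1$ at $\rho_n$. In the third it equals $\Phi(u-q_{1-\alpha})$, where $\Phi$ is the standard normal distribution function and $\Phi(q_{1-\alpha})=1-\alpha$.

Thus Ingster's rate fails under feedback at every smoothness. For $s=1$ the boundary is of order $n^{-3/8}$ rather than $n^{-2/5}$, and for $s<1/2$ it is of the order of the estimation error. A loss of the latter kind occurs in \cite{MS} because the noise is arbitrarily dependent. Our lower bounds hold with independent Gaussian errors.

For $s\le1/2$ we show that no path hides more variation than the first-order all-pass filter. For $s>1/2$ the least favorable path follows an all-pass path to within order $n^{-1/2}$. The best way to do so solves a Wiener--Hopf problem, whose dual gives the optimal kernel. For integer $s$ this problem is equivalent to a Kolmogorov-type inequality on the half-line, whose constant is due to Kalyabin \cite{Kalyabin}. We solve it for all real $s>1/2$.

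Section~\ref{s2} contains the assumptions and Section~\ref{s3} the main results. Section~\ref{s4} treats variance estimation, unknown smoothness and delayed feedback. All proofs are in the Appendix.

\section{Model assumptions}\label{s2}

Let $\varepsilon_i$, $i\in\mathbb Z$, be i.i.d., $\mathcal E_i=(\dots,\varepsilon_{i-1},\varepsilon_i)$ and $t_i=i/n$. As in \cite{ZW}, let
\[
\x_i=\mathbf G(t_i;\mathcal E_i),\qquad e_i=H(t_i;\mathcal E_i).
\]
Write $\mathbf J=(\mathbf G,H)$, and let $\mathcal E_k^*$ be $\mathcal E_k$ with $\varepsilon_0$ replaced by an independent copy. Put $\M(t)=E\{(\mathbf G\mathbf G^\top)(t;\mathcal E_0)\}$ and
\begin{equation}\label{v}
v(t)=\sum_{k\in\mathbb Z}\cov\{\A\M(t)^{-1}(\mathbf GH)(t;\mathcal E_0),\ \A\M(t)^{-1}(\mathbf GH)(t;\mathcal E_k)\}.
\end{equation}
The functions $\mathbf G,H$ are unknown. They may depend on $n$, provided that the constants below do not.
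\begin{itemize}
\item[(A1)] For each $q\ge2$ there are $C<\infty$ and $\chi<1$ such that, for all $t,t',k$, we have $\|\mathbf J(t;\mathcal E_0)\|_q\le C$, $\|\mathbf J(t;\mathcal E_0)-\mathbf J(t';\mathcal E_0)\|_q\le C|t-t'|$ and $\|\mathbf J(t;\mathcal E_k)-\mathbf J(t;\mathcal E_k^*)\|_q\le C\chi^k$.
\item[(A2)] $E\{(\mathbf GH)(t;\mathcal E_0)\}=0$, and both $v(t)$ and the eigenvalues of $\M(t)$ are bounded away from zero.
\end{itemize}
The moment and decay requirements are stronger than those of \cite{ZW}. Lagged responses are allowed as regressors only when they satisfy (A1). Lower bounds are proved in the following submodel, which does not depend on $n$.
\begin{itemize}
\item[(G)] (A1) and (A2) hold, and $\varepsilon_i=(\varepsilon_i',\zeta_i)$ with $\zeta_i\sim N(0,1)$ independent of $\varepsilon_i'$. The function $\mathbf G$ is bounded and does not involve the $\zeta$'s, and $e_i=\sigma(t_i)\zeta_i$ with $\sigma$ positive and Lipschitz.
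\end{itemize}

Let $(\F_i)$ be any filtration such that $\varepsilon_i$ is $\F_i$-measurable and independent of $\F_{i-1}$. A \emph{path} is an adapted sequence $(\bb_i)_{i\in\mathbb Z}$, which may depend on $n$. Nothing else is assumed about its law.

For sequences on $\mathbb Z$ write $\ip fh=n^{-1}\sum_if_ih_i$ and $|f|_n^2=\ip ff$. Let $B$ be the backshift operator and $\nabla=1-B$. For bounded $f$ define $\nabla^sf$ by the binomial series, and let $[f]_s=n^s|\nabla^sf|_n$. This is the discrete $\mathcal L^2$-norm of the $s$th derivative. Fix $L_0$, and take $s_0=s$ if $s\le1/2$ and any $s_0\in(1/2,\min(s,1))$ otherwise. With $\bar\theta=n^{-1}\sum_{i=1}^n\theta_i$, set
\begin{align*}
\mathcal B&=\{\bb:\ \sup\nolimits_i|\bb_i|\le L_0,\ [\bb]_{s_0}\le L_0\},\qquad \HH_0=\{\bb\in\mathcal B:\ \text{(\ref{null}) holds}\},\\
\HH_1(s,L,\rho)&=\Big\{\bb\in\mathcal B:\ [\theta]_s\le L,\ n^{-1}\sum_{i=1}^n(\theta_i-\bar\theta)^2\ge\rho^2\Big\}.
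\end{align*}
The error probabilities of a test $\phi$ are
\[
\alpha_n(\phi)=\sup\pr(\bb\in\HH_0,\ \phi=1),\qquad
\gamma_n(\phi;s,L,\rho)=\sup\pr\{\bb\in\HH_1(s,L,\rho),\ \phi=0\},
\]
with suprema over all paths. Restricting to deterministic paths gives the usual definitions.

\section{Main results}\label{s3}

\subsection{Parameter estimation}

Let $g=\lceil\log^2n\rceil$ and $I=\{i:n^{1/4}<i\le n\}$. For $i\in I$ let $J_i=\{j\ge1: 0\le i-g-j<n^{2/3}\}$. Let $\hat\M_i$ be the average of $\x_j\x_j^\top$ over $J_i$, and $\hat\bb_i$ the least squares estimate on $J_i$. Generalized inverses are used where necessary. Define
\[
Y_i=\A\{\hat\bb_i+\hat\M_i^{-1}\x_i(y_i-\x_i^\top\hat\bb_i)\},\qquad \bar Y=|I|^{-1}\sum_{i\in I}Y_i,\qquad \bar v=\int_0^1v(t)\,dt.
\]
Linearizing around a lagged, one-sided pilot estimate follows Mies \cite{Mies}.

\begin{theorem}\label{test}
Assume (A1), (A2), $s_0>1/2$ and $\pr(\bb\in\mathcal B)\to1$. Then $(n/\bar v)^{1/2}(\bar Y-\bar\theta)\Rightarrow N(0,1)$.
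\end{theorem}

In particular, a constant coefficient is estimated at the parametric rate even if all the others react to the errors.

\subsection{Hypothesis testing}

Let $\mathcal K$ be the set of $\mathcal C^\infty$ functions with compact support in $(0,\infty)$ and integral one, and let $\|\cdot\|$ be the norm of $\mathcal L^2(0,\infty)$. Let $\hat v_j$ be the estimate of $v(t_j)$ given in Section~\ref{s41}. For $K\in\mathcal K$, a window $m$ and $\kappa\in[0,1]$, put
\[
\hat m_j=m\hat v_j^{\kappa},\qquad k_{j,l}=\hat m_j^{-1}K(l/\hat m_j),\qquad I'=\{j\in I:j\le n-m\log^2n\}.
\]
Our statistic is a standardized weighted sum of lagged products,
\begin{equation}\label{Delta}
\Delta_n(K,m,\kappa)=\frac{\sum_{j\in I'}\sum_{l\ge1}k_{j,l}(Y_j-\bar Y)(Y_{j+l}-\bar Y)}{\|K\|\,(\sum_{j\in I'}\hat v_j^2/\hat m_j)^{1/2}} .
\end{equation}
For $s>1/2$, $u>0$ and $\kappa=1/(2s)$, define $m_n(u)=n^{1-\kappa}(u/L)^{2\kappa}$ and
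\begin{equation}\label{rho}
\rho_n^2(u)=C_sL^\kappa u^{1-\kappa}n^{-1+\kappa/2}\Big(\int_0^1v^{2-\kappa}\Big)^{1/2},\qquad
C_s^2=\frac{\sin\pi\kappa}{\kappa^\kappa(1-\kappa)^{1-\kappa}} .
\end{equation}

\begin{theorem}\label{tsmooth}
Let $s>1/2$, $\kappa=1/(2s)$, $u>0$ and $\alpha,\eta\in(0,1)$.
\begin{itemize}
\item[(i)] There is $K\in\mathcal K$, depending only on $s$ and $\eta$, such that under (A1) and (A2) the test $\phi_n=\mathbf 1\{\Delta_n(K,m_n(u),\kappa)>q_{1-\alpha}\}$ satisfies $\alpha_n(\phi_n)\to\alpha$ and
\[
\limsup\gamma_n\{\phi_n;s,L,(1+\eta)\rho_n(u)\}\le\Phi(q_{1-\alpha}-u).
\]
\item[(ii)] Under (G), all tests with $\limsup\pr(\phi_n=1)\le\alpha$ at $\bb\equiv0$ satisfy
\[
\liminf\gamma_n\{\phi_n;s,L,(1-\eta)\rho_n(u)\}\ge\Phi(q_{1-\alpha}-u).
\]
\end{itemize}
\end{theorem}

The tests in (ii) may use $\mathbf G$ and $\sigma$, and the least favorable path is predictable. Every positive Lipschitz function $v$ arises under (G), so the bound in (i) cannot be improved as a function of $v$. We do not claim efficiency at each individual non-Gaussian or serially dependent error law. The optimal local bandwidth $\hat m_j/n$ is proportional to $\{v(t_j)/n\}^{1/(2s)}$. It is much smaller than both the estimation bandwidth $n^{-1/(2s+1)}$ and Ingster's $n^{-2/(4s+1)}$.

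For $s\le1/2$ let $\rho_n$ be given by (\ref{summary}) with $\bar v$ in place of $v$. Let $\nu_n=n^{-2s/(2s+1)}$, $\mathcal T_\epsilon=[\nu_n/\log n,\ n^{2s-\epsilon}\nu_n^2]$ and
\[
S_n(\tau)=n^{-1}\sum_{i,j\in I,\ i-j\ge g}\tau(1-\tau)^{i-j-g}(Y_i-\bar Y)(Y_j-\bar Y).
\]
Under (G), put $\mathbf b(t)=\M(t)^{-1}\A^\top/\{\A\M(t)^{-1}\A^\top\}$.

\begin{theorem}\label{trough}
Let $0<s\le1/2$ and $\eta\in(0,1)$.
\begin{itemize}
\item[(i)] Assume (A1) and (A2). If $\epsilon>0$ is small enough, depending on $s$ and $\eta$, then $\phi_n=\mathbf 1\{\sup_{\tau\in\mathcal T_\epsilon}S_n(\tau)>\nu_n/\log n\}$ satisfies
\[
\alpha_n(\phi_n)+\gamma_n\{\phi_n;s,L,(1+\eta)\rho_n\}\to0 .
\]
\item[(ii)] Assume (G) and $L_0\ge L\sup_t|\mathbf b(t)|$. There is a predictable path that lies in $\HH_1(s,L,(1-\eta)\rho_n)$ with probability tending to one, and for which $(\x_i,y_i)_{i\le n}$ has exactly the same law as in a model with $\bb\equiv0$ that satisfies (A1) and (A2).
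\end{itemize}
\end{theorem}

The test in (i) uses neither $L$ nor $v$. In (ii), the errors of the null model are conditionally Gaussian with variances $\sigma(t_i)^2\{1+O(\rho_n^2)\}$. This lower bound therefore uses the fact that the error variance is not known exactly.

\subsection{Variable selection}

Let $s>1/2$, $\kappa=1/(2s)$ and $K\in\mathcal K$. Let $\Delta_{n,k}$ be $\Delta_n(K,n^{1-\kappa},\kappa)$ with $\A$ the $k$th unit vector, and let $\Delta_{n,k}^\circ$ be the same statistic with $\bar Y$ replaced by $0$. Declare predictor $k$ irrelevant if $\Delta^\circ_{n,k}\le\chi_n$. Otherwise declare its coefficient varying if $\Delta_{n,k}>\chi_n$, and constant if not.

\begin{theorem}\label{tselect}
Assume (A1), (A2), $\chi_n\to\infty$ and $\chi_nn^{-1+\kappa/2}=o(\varrho_n^2)$. Suppose that, with probability tending to one, $\bb\in\mathcal B$, $[\bb]_s\le L$, and the mean square and the variance of each coordinate over $1\le i\le n$ are each either zero or at least $\varrho_n^2$. Then all predictors are classified correctly with probability tending to one.
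\end{theorem}

Since $\chi_n$ may diverge arbitrarily slowly, Theorem~\ref{tsmooth}(ii) shows that the order required of the variances cannot be reduced.

\section{Implementation}\label{s4}

\subsection{Long-run variance estimation}\label{s41}

Let $\hat\xi_i=Y_i-\A\hat\bb_i$ for $i\in I$, and $\hat\xi_i=0$ otherwise. We take $\hat v_j$ to be the point of $[1/\log n,\log n]$ closest to
\[
|J_j|^{-1}\sum_{i,i'\in J_j,\ |i-i'|<g}\hat\xi_i\hat\xi_{i'} .
\]
It is $\F_{j-g}$-measurable. A slow rate of convergence suffices, because (\ref{Delta}) omits small lags and needs no centering.

\subsection{Bandwidth selection}

The window $m_n(u)$ involves $s$ and $L$. Suppose we know only that $(s,L)\in[s_1,s_2]\times[L_1,L_2]$, where $1/2<s_0<s_1<s_2$ and $L_1>0$. Let $u_n=(2\log\log n)^{1/2}$.

\begin{theorem}\label{tadapt}
Let $\eta\in(0,1)$.
\begin{itemize}
\item[(i)] Under (A1) and (A2) there are $\epsilon>0$ and $O(\log n)$ triples $(K,m,\kappa)$ such that $\phi_n=\mathbf 1\{\max\Delta_n(K,m,\kappa)>(1+\epsilon)u_n\}$ satisfies
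\[
\alpha_n(\phi_n)+\sup_{s,L}\gamma_n\{\phi_n;s,L,(1+\eta)\rho_n(u_n)\}\to0 .
\]
These choices depend on the model only through upper and lower bounds for $v$.
\item[(ii)] Under (G), all tests satisfy $\liminf\,[\alpha_n(\phi_n)+\sup_{s,L}\gamma_n\{\phi_n;s,L,(1-\eta)\rho_n(u_n)\}]\ge1$.
\end{itemize}
\end{theorem}

\subsection{A comparison with exogenous paths}

One might hope to recover Ingster's rate when the coefficients react with a delay. The next result shows that the delay must be nearly as long as Ingster's window.

\begin{proposition}\label{pdelay}
Let $s>1/2$ and $d_n=\lceil n^a\rceil$, and consider only paths for which $\bb_i$ is $\F_{i-d_n}$-measurable. If $0\le a<1-1/(2s)$, then Theorem~\ref{tsmooth} holds unchanged. If $1-1/(2s)<a<1-2/(4s+1)$, then it holds with the statistic $\Delta_n(K,d_n,0)$ and
\[
\rho_n^2(u)=u\,(nd_n)^{-1/2}\Big(\int_0^1v^2\Big)^{1/2}.
\]
\end{proposition}

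The last boundary involves neither $s$ nor $L$. Its order tends to $n^{-2s/(4s+1)}$ as $a$ approaches the upper end of its range.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix}

Constants $c,C>0$ may change from line to line. Setting $\bb_i=0$ whenever $|\bb_i|>L_0$, we may assume that paths are bounded. We write $X\prec Y$ if, for all $\epsilon,D>0$ and large $n$,
\[
\pr(|X|>n^\epsilon Y,\ \bb\in\mathcal B)\le n^{-D}.
\]
This relation and the symbol $o_p$ are uniform over paths and indices. We use the following case of \cite[Theorem 2.6]{CS}: if the $X_k$ are centered and $1$-dependent and $\operatorname{var}(\sum X_k)=1$, then
\begin{equation}\label{BE}
\sup_x\Big|\pr\Big(\sum X_k\le x\Big)-\Phi(x)\Big|\le C\sum E|X_k|^3 .
\end{equation}

\begin{lemma}\label{lmart}
Let $\ell\in\{g,2g\}$. Let $X_i$ be $\F_i$-measurable with $E(X_i|\F_{i-\ell})=0$ and $X_i^2+E(X_i^2|\F_{i-\ell})\prec a_i^2$, where $a_i\prec n^C$ may be random. Then $\sum_{i=1}^nX_i\prec(\sum a_i^2)^{1/2}+n^{-9}$.
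\end{lemma}

\begin{proof}
On each residue class modulo $\ell$ the $X_i$ are martingale differences. Let $S$ be their sum, and $V$ the sum of $X_i^2+E(X_i^2|\F_{i-\ell})$. The inequality $e^{x-x^2/2}\le1+x+x^2/2$ gives $E\exp(\lambda S-\lambda^2V/2)\le1$, as in \cite{BT}. Hence, outside an event of probability $O(e^{-\log^2n}\log n)$, we have $|S|\le\lambda^{-1}\log^2n+\lambda V/2$ for all powers of two $\lambda\in[n^{-C-2},n^{10}]$. Now optimize over $\lambda$.
\end{proof}

We drop the term $n^{-9}$, which is always negligible. By a union bound over a grid, the lemma holds uniformly in a bounded parameter on which the sums depend with a Lipschitz constant polynomial in $n$. This applies to $\tau$ and to the centering constant. In particular, \emph{$\bar Y$ may be treated as nonrandom when the lemma is applied.}

Let $\mathbf Z_i$ collect the conditional expectations of $\x_ie_i$ and $\x_i\x_i^\top-\M(t_i)$ given $\varepsilon_{i-g+1},\dots,\varepsilon_i$. It is centered and independent of $\F_{i-g}$. By (A1), it differs from the unconditioned variables by $O(n^{-D})$ in $\mathcal L^q$, for all $q$ and $D$. Let $\xi_i^0$ be $\A\M(t_i)^{-1}$ times its first block, and $\gamma_{ij}=\cov(\xi_i^0,\xi_j^0)$. Condition (A1) also gives $|v(t)-v(t')|\le C|t-t'|^{1/2}$, $\sum_j|\gamma_{ij}|\le C$ and
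\begin{equation}\label{cov}
\sum_j\gamma_{ij}=v(t_i)+O(n^{-c}),\qquad g<i\le n-g .
\end{equation}
Sequences defined on $I$ are extended by zero.

\begin{lemma}\label{lred}
For $i\in I$ we have $Y_i=\theta_i+\xi_i+r_i$ with $\xi_i=\xi_i^0+\mathbf a_i^\top\mathbf Z_i$. Here $\mathbf a_i$ is $\F_{i-g}$-measurable, $\mathbf a_i\prec1$ and $|\mathbf a|_n\prec n^{-c}$. The remainder satisfies $|r|_n\prec n^{-1/2-c}$ if $s_0>1/2$, and $|r|_n\prec n^{-s_0}$ otherwise. Moreover, $n^{-1}\sum_{j\in I}\{\hat v_j-v(t_j)\}^2\prec n^{-c}$.
\end{lemma}

\begin{proof}
The filter $(1-z^l)/(1-z)^{s_0}$ has summable coefficients, and modulus at most $C\min(l|\omega|^{1-s_0},|\omega|^{-s_0})$ at $z=e^{\mathrm i\omega}$. Its supremum and its $\mathcal L^2$-norm give, on $\mathcal B$,
\begin{equation}\label{mod}
|\bb-B^l\bb|_n\le C(l/n)^{s_0},\qquad \sup_i|\bb_i-\bb_{i-l}|\le C(l/n)^{s_0-1/2}\quad\text{if }s_0>1/2 .
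\end{equation}
Let $\mathbf D_i=\hat\bb_i-\bb_{i-g}$ and $\M_i=\M(t_i)$. By Lemma~\ref{lmart} and the Lipschitz continuity of $\M$,
\[
\hat\M_i-\M_i\prec|J_i|^{-1/2},\qquad \mathbf D_i\prec|J_i|^{-1/2}+|J_i|^{-1}\sum_{j\in J_i}|\bb_j-\bb_{i-g}| .
\]
So $\mathbf D_i\prec1$, and the part of $\mathbf D$ with $i>2n^{2/3}$ has norm $\prec n^{-s_0/3}$. If $s_0>1/2$, then also $\mathbf D_i\prec n^{-c}$. Now
\begin{align*}
Y_i-\theta_i={}&\A\M_i^{-1}\x_ie_i+\A(\hat\M_i^{-1}-\M_i^{-1})\x_ie_i+\A\hat\M_i^{-1}(\M_i-\x_i\x_i^\top)\mathbf D_i\\
&+\A\hat\M_i^{-1}(\hat\M_i-\M_i)\mathbf D_i+\A\hat\M_i^{-1}(\hat\M_i-\x_i\x_i^\top)(\bb_{i-g}-\bb_i).
\end{align*}
The first line, with $\mathbf Z_i$ substituted, defines $\xi_i$. The last term has norm $\prec n^{-s_0}$. Splitting at $i=2n^{2/3}$ shows that the fourth term has norm $\prec n^{-(1+s_0)/3}+n^{-1/2}\max_i|\mathbf D_i|$. This proves the claims on $\mathbf a$ and $r$.

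It also follows that $\hat\xi_i\prec1$ and $|\hat\xi-\xi^0\mathbf 1_I|_n\prec n^{-c}$. For $j>3n^{2/3}$ we may therefore replace $\hat\xi$ by $\xi^0$ in $\hat v_j$, with mean square error $\prec n^{-c}$. The resulting estimate is within $O(n^{-c})$ of $v(t_j)$, by (\ref{cov}) and Lemma~\ref{lmart} with $\ell=2g$. The remaining $j$ form a fraction $O(n^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
Lemmas~\ref{lmart} and \ref{lred} give $\bar Y-\bar\theta-n^{-1}\sum_{i=1}^n\xi_i^0\prec n^{-1/2-c}$. Use (\ref{cov}), and apply (\ref{BE}) to blocks of length $g$.
\end{proof}

\begin{lemma}\label{lshift}
Let $[\theta]_s\le L$, $a\in\mathbb R$ and $f=(\theta-a)\mathbf 1_{[1,n]}$. For positive integers $N,l$ with $\lceil s\rceil Nl\le n/4$,
\[
|f-B^lf|_n\le CN^{-1/2}|f|_n+CL(Nl/n)^s .
\]
\end{lemma}

\begin{proof}
Let $A_N(z)=N^{-1}\sum_{j=0}^{N-1}z^j$ and $P=1-(1-A_N)^{\lceil s\rceil}$. Since $A_N$ divides $P$, the coefficients of $P$ have $\ell^2$-norm at most $CN^{-1/2}$, and those of $(1-z)P$ have $\ell^1$-norm at most $C/N$. Also $|1-P(e^{\pm\mathrm il\omega})|\le C(Nl|\omega|)^s$. Hence $\theta-a=P(B^{\pm l})(\theta-a)$ up to a sequence of norm $CL(Nl/n)^s$.

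Use backward shifts at indices above $n/2$ and forward shifts at the others, so that only values in $[1,n]$ occur. The $\ell^1$ bound controls $f_i-f_{i-l}$ for $l<i\le n$. The $\ell^2$ bound and the Cauchy--Schwarz inequality control the first $l$ values of $f$, because they involve disjoint sets of indices. The last $l$ values are treated in the same way.
\end{proof}

For $K\in\mathcal K$ let $K^{[s]}(x)=\Gamma(s)^{-1}\int_0^\infty K(x+y)y^{s-1}dy$, and put
\[
\sigma_n^2=\frac{\|K\|^2}{nm}\int v^{2-\kappa},\qquad \Lambda_n^2=L^2\|K^{[s]}\|^2\,n^{-2s}m^{2s-1}\int v^{1+(2s-1)\kappa}.
\]
The next lemma shows that feedback can lower $\Delta_n$ by at most $\Lambda_n/\sigma_n$.

\begin{lemma}\label{lkey}
Let $s>1/2$, $K\in\mathcal K$, $\kappa\in[0,1]$ and $n^c\le m\le n^{1-c}$. There are numbers $\vartheta_n\to1$ and variables $U_n$, free of the path, with $\sup_x|\pr(U_n\le x)-\Phi(x)|=O(n^{-c})$, such that the following hold.
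\begin{itemize}
\item[(i)] On $\HH_0$, $\Delta_n-\vartheta_nU_n\prec n^{-c}$.
\item[(ii)] If $m\le n^{1-2/(4s+1)-c}$ and $\rho^2\ge c(\sigma_n+\Lambda_n)$, then on $\HH_1(s,L,\rho)$,
\[
\Delta_n\ge U_n+[\{1-o_p(1)\}\rho^2-\Lambda_n]/\sigma_n .
\]
\item[(iii)] If $\kappa=0$, $K$ is supported in $(0,1)$ and $\bb_i$ is $\F_{i-m}$-measurable, then (ii) holds with $\Lambda_n$ replaced by $0$.
\end{itemize}
These statements are uniform in $m$, and in $(s,L)$ on compact sets.
\end{lemma}

\begin{proof}
Let $f=(\theta-\bar Y)\mathbf 1_{[1,n]}$ and $\mathcal Q(f,h)=n^{-1}\sum_{j\in I'}\sum_lk_{j,l}f_jh_{j+l}$. After division by $n$, the numerator of (\ref{Delta}) is $\mathcal Q(f+\xi+r,f+\xi+r)$. By Lemma~\ref{lred}, the denominator is $\sigma_n$ with relative error $\prec n^{-c}$.

A superscript $0$ on a weight means that $\hat m_j$ is replaced by $m_j=mv(t_j)^\kappa$. The weights $k_{j,l}$ are $\F_{j-g}$-measurable and vanish unless $g<l<m\log^2n$. They satisfy $k_{j,l}\prec m^{-1}$ and $k_{j,l}-k^0_{j,l}\prec m^{-1}|\hat v_j-v(t_j)|$.

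\emph{Step 1: the noise.} By Lemma~\ref{lmart}, both $\sum_lk_{j,l}\xi_{j+l}$ and $\sum_jk_{j,i-j}\xi_j$ are $\prec m^{-1/2}$. The second sum is $\F_{i-g}$-measurable. As a sequence in $i$, it differs from $\sum_jk^0_{j,i-j}\xi_j^0$ by a sequence of norm $\prec n^{-c}m^{-1/2}$. A second application of the lemma gives $\mathcal Q(\xi,\xi)-T^0\prec n^{-c}\sigma_n$, where $T^0=n^{-1}\sum k^0_{j,i-j}\xi^0_j\xi^0_i$.

In $E(T^0)^2$ we have $i-j\ge cm$ and $i'-j'\ge cm$. So $E(\xi_j^0\xi_i^0\xi_{j'}^0\xi_{i'}^0)$ vanishes unless $|i-i'|<g$ and $|j-j'|<g$, and then it equals $\gamma_{jj'}\gamma_{ii'}$. By (\ref{cov}), $\operatorname{var}(T^0)=\vartheta_n^2\sigma_n^2$ with $\vartheta_n\to1$. Grouping $j$ into blocks of length $Cm$ writes $nT^0$ as a sum of $O(n/m)$ centered, $1$-dependent terms. Each is $\prec1$ and has polynomially bounded moments, so its third absolute moment is $n^{o(1)}$. Thus (\ref{BE}) applies to $U_n=T^0/(\vartheta_n\sigma_n)$.

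\emph{Step 2: the remainder.} By the Cauchy--Schwarz inequality, the terms involving $r$ are $\prec|r|_n(|f|_n+m^{-1/2}+|r|_n)\prec n^{-c}(|f|_n^2+\sigma_n)$. On $\HH_0$, $f$ equals a constant $\prec n^{-1/2}$ on $[1,n]$. The terms $\mathcal Q(f,f)$, $\mathcal Q(f,\xi)$ and $\mathcal Q(\xi,f)$ are then $\prec n^{-1}$, and (i) follows.

\emph{Step 3: the signal.} In (ii) and (iii) we have $|f|_n\ge\rho\ge c(nm)^{-1/4}$. The bound on $m$ implies $(l/n)^s\le n^{-c}\rho$ for all $l\le m\log^2n+n^{1/4}$. Lemma~\ref{lshift}, with $N$ a small power of $n$, gives $|f-B^lf|_n\le n^{-c}|f|_n$ for such $l$. This also bounds the part of $f$ outside $I'$. Since $\sum_lk_{j,l}\to1$ uniformly, $\mathcal Q(f,f)=\{1+o(1)\}|f|_n^2$. Moreover, Lemma~\ref{lmart} gives $\mathcal Q(f,\xi)\prec n^{-1/2}|f|_n\le n^{-c}|f|_n^2$.

\emph{Step 4: the feedback term $\mathcal Q(\xi,f)$.} In case (iii), $\sum_lk_{j,l}\theta_{j+l}$ is $\F_{j-g}$-measurable, so this term is also $\prec n^{-1/2}|f|_n$. In general, let $h=\nabla^s\theta$, so that $|h|_n\le Ln^{-s}$. Let $\pi_k\sim k^{s-1}/\Gamma(s)$ be the coefficients of $(1-z)^{-s}$, and set $c_{j,l}=\sum_{l'\ge l}k_{j,l'}\pi_{l'-l}$ for $l>-g$. Then $c_{j,l}\prec m^{s-1}$, and $c_{j,l}=0$ for $l\ge m\log^2n$. For $l'>-g$, the coefficient of $\theta_{j+l'}$ in $\sum_{l>-g}c_{j,l}h_{j+l}$ is exactly $k_{j,l'}$. Hence
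\[
\sum_lk_{j,l}f_{j+l}=p_j+\sum_{l>-g}c_{j,l}h_{j+l},
\]
where $p_j$ is $\F_{j-g}$-measurable when $\bar Y$ is held fixed. The same identity gives $|p|_n\prec|f|_n+(m/n)^s\prec|f|_n$. Therefore $\ip\xi p\prec n^{-1/2}|f|_n$, and
\[
\mathcal Q(\xi,f)-\ip\xi p=\ip hR\ge-Ln^{-s}|R|_n,\qquad R_i=\sum_{j\in I',\,j<i+g}c_{j,i-j}\xi_j .
\]
Define $R^0$ in the same way from $c^0$ and $\xi^0$. As in Step~1, $|R-R^0|_n\prec n^{-c}m^{s-1/2}$. We have $c^0_{j,l}=m_j^{s-1}K^{[s]}(l/m_j)+o(m^{s-1})$ uniformly. By (\ref{cov}),
\[
E|R^0|_n^2\sim\|K^{[s]}\|^2\,n^{-1}\sum_jv(t_j)m_j^{2s-1}.
\]
The $R_i^0$ are $O(m)$-dependent and $\prec m^{s-1/2}$, so $|R^0|_n^2/E|R^0|_n^2\to1$ in probability. Thus $Ln^{-s}|R|_n=\{1+o_p(1)\}\Lambda_n$. Adding the four steps completes the proof.
\end{proof}

For $\psi\in\mathcal K$ let $\Psi(x)=\int_x^\infty\psi$ and $N_s(\psi)^2=(2\pi)^{-1}\int|\omega|^{2s-2}|\hat\psi(\mathrm i\omega)|^2d\omega$, where the hat denotes the Laplace transform. The next lemma makes the upper and lower bounds meet.

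\begin{lemma}\label{lext}
For $s>1/2$,
\[
\inf_{K\in\mathcal K}(\|K\|+\|K^{[s]}\|)=C_s,\qquad \inf_{\psi\in\mathcal K}\max\{\|\Psi\|,N_s(\psi)\}=1/C_s .
\]
\end{lemma}

\begin{proof}
Let $\kappa=1/(2s)$ and $S=\inf_\psi\{\|\Psi\|^2+N_s(\psi)^2\}$. We claim that
\begin{equation}\label{dual}
\inf_K(\|K\|^2+\|K^{[s]}\|^2)=1/S=\sin\pi\kappa .
\end{equation}
Rescaling $K$ to $K(\cdot/\lambda)/\lambda$ multiplies the pair of norms $(x,y)$ by $(\lambda^{-1/2},\lambda^{s-1/2})$. Rescaling $\psi$ multiplies its pair by the reciprocals. In both cases $G=x^{1-\kappa}y^\kappa$ is invariant. With $E_\kappa=\kappa^\kappa(1-\kappa)^{1-\kappa}$, the minima over $\lambda$ of $\max(x,y)$, $x+y$ and $x^2+y^2$ are $G$, $G/E_\kappa$ and $G^2/E_\kappa$. So (\ref{dual}) implies the lemma.

\emph{Duality.} Identify $\mathcal L^2(0,\infty)$ with the Hardy space $H^2$ of the right half-plane. Let $V$ consist of the functions in the Sobolev space $W^{s,2}(\mathbb R)$ that vanish on $(-\infty,0)$. By translation, mollification and truncation, $\mathcal C_c^\infty(0,\infty)$ is dense in $V$. For $\chi\in V$ let $D^s\chi\in\mathcal L^2(0,\infty)$ have transform $z^s\hat\chi$.

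Fix $\psi_0\in\mathcal K$, and let $h_0\in\mathcal L^2(0,\infty)$ have transform $z^{s-1}\hat\psi_0$. The Riemann--Liouville integral of $h_0$ of order $s$ is $1-\Psi_0$. Hence $\int K=\int K\Psi_0+\int K^{[s]}h_0$ for $K\in\mathcal C_c^\infty(0,\infty)$. Likewise, a pair $(-\chi,h)$ is orthogonal to all pairs $(K,K^{[s]})$ exactly when $\chi$ is that integral of $h$, that is, when $\chi\in V$ and $h=D^s\chi$. The projection theorem gives
\[
\sup_K\frac{(\int K)^2}{\|K\|^2+\|K^{[s]}\|^2}=\min_{\chi\in V}\big(\|\Psi_0-\chi\|^2+\|h_0+D^s\chi\|^2\big)=S .
\]
The last equality follows by density, on taking $\psi=\psi_0+\chi'$.

\emph{Evaluation.} With $F=\hat\psi_0+z\hat\chi$, the quantity being minimized is
\begin{equation}\label{cost}
\frac1{2\pi}\int\frac{|1-F|^2+|\omega|^{2s}|F|^2}{\omega^2}\,d\omega .
\end{equation}
Let $Q$ be the outer function with $|Q(\mathrm i\omega)|^2=1+|\omega|^{2s}$ that is positive on $(0,\infty)$. Then $|Q|\ge1$. Apply Poisson's formula to $1-\operatorname{Re}Q^{-1}$ and to $\log|Q|$. By monotone convergence,
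\[
\frac1\pi\int\frac{1-\operatorname{Re}Q^{-1}}{\omega^2}\,d\omega=\lim_{x\downarrow0}\frac{1-Q(x)^{-1}}x=\frac1{2\pi}\int\frac{\log(1+|\omega|^{2s})}{\omega^2}\,d\omega=\frac1{\sin\pi\kappa}.
\]
Since $|1-Q^{-1}|^2\le2(1-\operatorname{Re}Q^{-1})$, the function $(1-Q^{-1})/z$ is square integrable on the imaginary axis. So is $(QF-1)/z$. Both lie in the Smirnov class, and a function of that class with square integrable boundary values lies in $H^2$ \cite{Garnett}.

The numerator in (\ref{cost}) equals $|(QF-1)+(1-\bar Q^{-1})|^2+1-|Q|^{-2}$, and $(1-\bar Q^{-1})/z$ is orthogonal to $H^2$. So (\ref{cost}) equals
\[
\frac1{2\pi}\int\frac{|QF-1|^2}{\omega^2}\,d\omega+\frac1{\sin\pi\kappa}.
\]
The choice $F=1/Q$ is admissible, because $\hat\chi=(Q^{-1}-\hat\psi_0)/z$ lies in $H^2$ and is $O(|\omega|^{-s-1})$. This proves (\ref{dual}).
\end{proof}

We now construct the least favorable paths under (G). Let $w$ be Lipschitz, positive on $(0,1)$ and zero elsewhere, with $\int w^2=1$. Let $\rho\le n^{-c}$ with $n\rho^2\to\infty$. Put
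\[
X_i=\x_i^\top\mathbf b(t_i)/\sigma(t_i),\qquad \delta_i=\rho w(t_i),\qquad a_i=\delta_iX_i,\qquad c_i=(1+a_i^2)^{-1/2}.
\]
The $X_i$ are bounded and $EX_i^2=1/v(t_i)$. Lemma~\ref{lmart} gives laws of large numbers for weighted sums of the $X_i^2$, simultaneously for polynomially many choices of weights. Starting from $z_1=\zeta_0$, define
\[
\zeta_i^*=c_i(\zeta_i+a_iz_i),\qquad z_{i+1}=c_i(z_i-a_i\zeta_i),\qquad \theta_i^0=\delta_iz_i .
\]
Each step is a rotation. Given $\x=(\x_i)_{i\le n}$, the variables $\zeta_1^*,\dots,\zeta_{i-1}^*,z_i$ are therefore i.i.d. $N(0,1)$. Moreover, $z$ is a Gaussian Markov chain with $\cov(z_i,z_j|\x)=c_i\cdots c_{j-1}$. As $n\rho^2\to\infty$, this covariance tends to zero in probability, uniformly over $j-i\ge\epsilon n$, for every $\epsilon>0$. By Chebyshev's inequality,
\begin{equation}\label{size}
|\theta^0|_n^2=\{1+o_p(1)\}\rho^2,\qquad n^{-1}\sum_i\theta_i^0=o_p(\rho).
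\end{equation}
Given a scalar path $\theta$, we take $\bb_i=\mathbf b(t_i)\theta_i$, with $\mathbf b$ constant beyond the ends of $[0,1]$. Then $\A\bb_i=\theta_i$ and
\begin{equation}\label{hide}
y_i/\sigma(t_i)=\zeta_i^*/c_i+X_i(\theta_i-\theta_i^0).
\end{equation}

For $0<s<1$, the Fourier series of $|1-e^{\mathrm i\omega}|^{2s}$ gives, for square summable $f$,
\begin{equation}\label{slob}
[f]_s^2=n^{2s}\sum_{k\ge1}p_k|f-B^kf|_n^2,\qquad p_k=\frac{\Gamma(2s+1)\sin(\pi s)}\pi\,\frac{\Gamma(k-s)}{\Gamma(k+s+1)} .
\end{equation}
The last ratio is asymptotic to $k^{-1-2s}$. Since $\mathbf b$ is Lipschitz, it follows that
\begin{equation}\label{nuis}
[\bb]_{s_0}\le\sup_t|\mathbf b(t)|\,[\theta]_{s_0}+C|\theta|_n .
\end{equation}

For $s>1/2$ we smooth $\theta^0$ without using its future. With $\psi\in\mathcal K$ and $m_l=mv(t_l)^\kappa$, let
\begin{equation}\label{path}
\theta_i=\sum_{l=0}^n(\theta^0_{l+1}-\theta_l^0)\,[1-\Psi\{(i-l)/m_l\}] .
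\end{equation}
Since $\theta^0_{l+1}$ is $\F_l$-measurable and $\psi$ vanishes near zero, $\theta_i$ is $\F_{i-\lceil cm\rceil}$-measurable.

\begin{lemma}\label{llow}
Assume (G), $s>1/2$, $\kappa\in[0,1]$, $n^c\le m\le n^{1-c}$ and $c\le nm\rho^4\le\log n$. The path (\ref{path}) has the following properties, uniformly in $m$, $\kappa$ and $s$ in a compact set.
\begin{itemize}
\item[(i)] $n^{-1}\sum_{i=1}^n(\theta_i-\bar\theta)^2=\{1+o_p(1)\}\rho^2$.
\item[(ii)] $[\theta]_s^2\le\{1+o_p(1)\}\,n^{2s}m^{1-2s}\rho^4N_s(\psi)^2\int w^4v^{-1+(1-2s)\kappa}$. If this bound is $O_p(1)$, then $\pr(\bb\in\mathcal B)\to1$.
\item[(iii)] Given $\x$, the vector $(y_i/\sigma(t_i))_{i\le n}$ is $N(0,\mathbf I+\mathbf D)$, where $\|\mathbf D-\W-\W^\top\|_F=O(n^{-c})$ in the Frobenius norm. The matrix $\W$ is strictly lower triangular, with bandwidth $O(m)$ and entries $O(\rho^2)$. Its operator norm is $O(n^{-c})$, and
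\[
\|\W\|_F^2=\{1+o_p(1)\}\,nm\rho^4\|\Psi\|^2\int w^4v^{\kappa-2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Expectations are conditional on $\x$. The assumptions give $m\rho^2=O(n^{-c})$. We have $\theta^0_{l+1}-\theta^0_l=-\delta_l^2X_l\zeta_l+R_l$ with $ER_l^2=O(\rho^6)$, and
\[
\theta_i-\theta^0_i=\sum_{l<i}(\delta_l^2X_l\zeta_l-R_l)\Psi\{(i-l)/m_l\}.
\]
So $E(\theta_i-\theta_i^0)^2=O(m\rho^4)=o(\rho^2)$, and (i) follows from (\ref{size}).

Let $W_{il}=X_iX_l\delta_l^2\Psi\{(i-l)/m_l\}$ for $l<i$. The operator norm of $\W$ is $O(m\rho^2)$. The law of large numbers, first in $i$ and then in $l$, gives the formula for $\|\W\|_F^2$. Since $E(\zeta_i-\zeta_i^*)^2=O(\rho^2)$, the vector (\ref{hide}) equals $(\mathbf I+\W)\zeta^*+q$, where $(\zeta^*,q)$ is Gaussian and
\[
E|q|^2\le C(n\rho^4+nm^2\rho^6)=O(n^{-c}).
\]
By Bessel's inequality, $\|\cov(q,\zeta^*)\|_F^2\le E|q|^2$. Also $\|\W\W^\top\|_F=O(n^{-c})$. This proves (iii).

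For (ii), let $\psi_l(i)=\Psi\{(i-1-l)/m_l\}-\Psi\{(i-l)/m_l\}$. Then $\nabla\theta=V+V'$, where $V=-\sum_l\delta_l^2X_l\zeta_l\psi_l$ and $V'=\sum_lR_l\psi_l$. Write
\[
\|f\|_{(a)}^2=\frac1{2\pi}\int_{-\pi}^\pi|1-e^{\mathrm i\omega}|^{2a}\Big|\sum_jf_je^{\mathrm ij\omega}\Big|^2d\omega,
\qquad\text{so that}\quad [\theta]_s^2=n^{2s-1}\|\nabla\theta\|_{(s-1)}^2 .
\]
The Fourier transform of $\psi_l$ is $O\{(1+m|\omega|)^{-k}\}$ for every $k$. That of $\psi_l(l+\cdot)$, evaluated at $\omega/m_l$, converges to $\hat\psi(-\mathrm i\omega)$. Dominated convergence gives $\|\psi_l\|^2_{(s-1)}\sim m_l^{1-2s}N_s(\psi)^2$. By the Riemann--Lebesgue lemma, the corresponding inner product of $\psi_l$ and $\psi_{l'}$ is $o(m^{1-2s})$ as $|l-l'|/m\to\infty$. So the Gaussian quadratic form $n^{2s-1}\|V\|^2_{(s-1)}$ has the mean stated in (ii), and a standard deviation of smaller order.

It remains to show that the rest contributes $o_p(n\rho^4m^{1-2s})$. For integers $a\ge0$, $E(\nabla^aV'_i)^2=O(\rho^6m^{-2a})$. By H\"older's inequality, $E\|V'\|^2_{(a)}=O(n\rho^6m^{-2a})$ for all real $a\ge0$. This suffices if $s\ge1$. If $s<1$, the frequencies $|\omega|>\rho^2$ of $V'$ contribute $O_p(\rho^{4s-4}n\rho^6)$. On $|\omega|\le\rho^2$ we bound the contribution of $\nabla\theta$ itself by $C\rho^{4s}\sum\theta_i^2$. Both are $O_p(n\rho^{4s+2})$, and
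\[
n\rho^{4s+2}=n\rho^4m^{1-2s}(m\rho^2)^{2s-1}=o(n\rho^4m^{1-2s}).
\]
Finally, $\max_i|\theta_i|=o_p(1)$ and $[\theta]_{s_0}\le|\theta|_n^{1-s_0/s}[\theta]_s^{s_0/s}$. So (\ref{nuis}) gives the last claim in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tsmooth}]
(i) For $\kappa=1/(2s)$ and $m=m_n(u)$, direct substitution gives
\begin{equation}\label{match}
u\sigma_n=\|K\|\,\rho_n^2(u)/C_s,\qquad \Lambda_n=\|K^{[s]}\|\,\rho_n^2(u)/C_s .
\end{equation}
By Lemma~\ref{lext}, choose $K$ with $\|K\|+\|K^{[s]}\|\le(1+\eta)C_s$. Now apply Lemma~\ref{lkey}.

(ii) Use the same $m$ and $\kappa$ in Lemma~\ref{llow}, with $\rho=(1-\eta/2)\rho_n(u)$. Let $I_w=\int w^4v^{\kappa-2}\int v^{2-\kappa}$. Then
\begin{equation}\label{match2}
\begin{aligned}
[\theta]_s^2&\le\{1+o_p(1)\}L^2(1-\eta/2)^4C_s^2N_s(\psi)^2I_w,\\
\|\W\|_F^2&=\{1+o_p(1)\}u^2(1-\eta/2)^4C_s^2\|\Psi\|^2I_w .
\end{aligned}
\end{equation}
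Taking $w^2$ close to $v^{2-\kappa}/\int v^{2-\kappa}$ makes $I_w$ close to $1$. By Lemma~\ref{lext}, we can then choose $\psi$ so that $\pr\{\bb\in\HH_1(s,L,(1-\eta)\rho_n(u))\}\to1$ and $\|\W\|_F\to u_0<u$ in probability.

The law of $\x$ is the same under this path and under $\bb\equiv0$. Under the latter, given $\x$, the log-likelihood ratio has the law of
\[
\tfrac12\sum_k\{\lambda_kN_k^2/(1+\lambda_k)-\log(1+\lambda_k)\},
\]
where the $N_k$ are i.i.d. $N(0,1)$ and the $\lambda_k$ are the eigenvalues of $\mathbf D$. Since $\max|\lambda_k|\to0$ and $\sum\lambda_k^2\to2u_0^2$, it converges to $N(-u_0^2/2,u_0^2)$. By the Neyman--Pearson lemma, the asymptotic power is at most $\Phi(u_0-q_{1-\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trough}]
(i) Let $f=(\theta-\bar Y)\mathbf 1_I$, $\rho=|f|_n$, $\lambda=1-\tau$, $P=\tau(1-\lambda B)^{-1}$ and $\bar P=1-P$. Then $S_n(\tau)=\ip{f+\xi+r}{B^gP(f+\xi+r)}$, and
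\begin{equation}\label{PP}
P+P^*=\tau+(2-\tau)P^*P .
\end{equation}
All estimates below are uniform in $\tau\in\mathcal T_\epsilon$.

\emph{Step 1: expansion.} We have $|P\xi|_n^2=\tau(2-\tau)^{-1}n^{-1}\sum_{i,j}\lambda^{|i-j|}\xi_i\xi_j$. By Lemma~\ref{lmart}, the pairs with $|i-j|\ge g$ contribute $\prec\tau(n\tau)^{-1/2}$. For the other pairs use Lemma~\ref{lred} and (\ref{cov}). This gives
\begin{equation}\label{Pxi}
|P^*\xi|_n^2=|P\xi|_n^2,\qquad |P\xi|_n^2-\tau\bar v/2\prec n^{-c}\tau .
\end{equation}
Write $\approx$ for equality up to terms $\prec n^{-c}(\rho^2+\nu_n)$. By the choice of $\mathcal T_\epsilon$, both $n^{-s}(\rho+\tau^{1/2}+n^{-s})$ and $\tau\rho^2$ are such terms. By Lemma~\ref{lred} and (\ref{mod}), $|r|_n+|f-B^gf|_n\prec n^{-s}$. By Lemma~\ref{lmart}, the inner products of $\xi$ with $B^gf$, $B^gPf$ and $B^gP\xi$ are $\prec n^{-1/2}(\rho+\tau^{1/2})$. It follows that
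\[
S_n(\tau)\approx\ip f{Pf}+\ip f{P\xi},\qquad \ip{Pf}\xi\approx\ip{f-B^gf}{P^*\xi}\approx0,\qquad \tau\ip f\xi\approx0 .
\]
On $\HH_0$ we have $\rho\prec n^{-s}$, so $S_n(\tau)\prec n^{-c}\nu_n$ and $\alpha_n(\phi_n)\to0$.

\emph{Step 2: acceptance forces correlation with the noise.} Now work on the event that $\bb\in\HH_1(s,L,(1+\eta)\rho_n)$ and $\phi_n=0$. We derive a contradiction outside an event of vanishing probability. Since $\theta$ is bounded, $\rho\ge\rho_1:=(1+\eta/2)\rho_n$. The threshold and all terms $\approx0$ are $o(\rho^2)$.

Let $x=|Pf|_n^2/\rho^2\in[0,1]$ and $Z=-\ip{Pf}{P\xi}$. Applying (\ref{PP}) to the pairs $(f,f)$ and $(f,\xi)$ gives
\[
\ip f{Pf}\approx x\rho^2,\quad \ip{\bar Pf}{Pf}\approx0,\quad |\bar Pf|_n^2\approx(1-x)\rho^2,\quad \ip f{P\xi}\approx-(2-\tau)Z .
\]
In particular $-\ip{\bar Pf}{P\xi}\approx(1-\tau)Z$. Since $S_n(\tau)\le o(\rho^2)$, we obtain
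\begin{equation}\label{corr}
-\ip{Pf}{P\xi}\ge\{x/2-o(1)\}\rho^2,\qquad -\ip{\bar Pf}{P\xi}\ge\{x/2-o(1)\}\rho^2 .
\end{equation}

\emph{Step 3: this correlation makes the path rough.} With $y=|1-e^{\mathrm i\omega}|$, the squared gain of $\bar P$ is $\lambda^2y^2/(\tau^2+\lambda y^2)\le y^2/(\tau^2+y^2)$. Integrating over $\tau$ yields
\begin{equation}\label{mix}
\frac{2\sin\pi s}\pi\int_0^1\tau^{2s-1}|\bar P\theta|_n^2\,d\tau\le|\nabla^s\theta|_n^2\le L^2n^{-2s}.
\end{equation}
Also $\bar Pf=(\bar P\theta)\mathbf 1_I+f^\partial$. Here $f^\partial$ is a combination, with bounded coefficients, of the sequences $\lambda^{i-\min I}\mathbf 1_I$ and $\lambda^{i-n}\mathbf 1_{i>n}$. Thus $|f^\partial|_n^2\le C/(n\tau)$ and $\ip{f^\partial}{P\xi}\prec n^{-1}\tau^{-1/2}$.

Let $s<1/2$ and $\mu=\rho^2/(2\bar v)$. The sequence $V=x\bar Pf+(1-x)Pf$ has $|V|_n^2=\{x(1-x)+o(1)\}\rho^2$. Apply the Cauchy--Schwarz inequality to $\ip V{P\xi}$. By (\ref{corr}) and (\ref{Pxi}),
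\[
x^2\mu\le x(1-x)\tau+o(\mu+\tau),\qquad\text{so}\qquad 1-x\ge\mu/(\mu+\tau)-o(1).
\]
Let $\mu_1=\rho_1^2/(2\bar v)$ and fix $T>1$. For $\tau\in[\mu_1/T,T\mu_1]$ we have $(n\tau)^{-1}=o(\rho_1^2)$. Hence $|\bar P\theta|_n^2\ge\{1-o(1)\}\rho_1^2\mu_1/(\mu_1+\tau)$, and (\ref{mix}) gives
\[
L^2\ge\{1-o(1)\}\rho_1^2(n\mu_1)^{2s}\,\frac{2\sin\pi s}\pi\int_{1/T}^T\frac{t^{2s-1}}{1+t}\,dt .
\]
As $T\to\infty$ the integral tends to $\pi/\sin2\pi s$. Moreover, $\rho_1^2(n\mu_1)^{2s}=(1+\eta/2)^{4s+2}L^2\cos\pi s$. For large $T$ this is a contradiction.

Let $s=1/2$ and $\tau\in[n^{-1/2+\epsilon},n^{-\epsilon}]$. The bound on the gain gives $|\bar Pf|_n^2\le C/(n\tau)=o(\rho^2)$, so $x\to1$. By (\ref{corr}), $-\ip{(\bar P\theta)\mathbf 1_I}{P\xi}\ge\{1/2-o(1)\}\rho^2$. Hence $|\bar P\theta|_n^2\ge\{1-o(1)\}\rho_1^4/(2\tau\bar v)$. Now (\ref{mix}) gives
\[
L^2\ge\{1-o(1)\}(1-4\epsilon)\frac{\rho_1^4\,n\log n}{2\pi\bar v}=\{1-o(1)\}(1-4\epsilon)(1+\eta/2)^4L^2,
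\]
which is false for small $\epsilon$.

(ii) Take $\theta=\theta^0$ with $\rho=(1-\eta/2)\rho_n$ and $w^2\le(1+\epsilon)v/\bar v$, where $\epsilon$ is small. By (\ref{hide}), the data have the same law as in the model with $\bb\equiv0$ and errors
\[
[\sigma(t_i)^2+\delta_i^2\{\x_i^\top\mathbf b(t_i)\}^2]^{1/2}\zeta_i .
\]
These errors satisfy (A1) and (A2). In view of (\ref{size}) and (\ref{nuis}), it suffices to show that $[\theta]_s\le L'+o_p(1)$ for some $L'<L$.

Extend $z$ by constants outside $[1,n+1]$, and let $D_k=\sum_i\delta_i^2(z_{i+k}-z_i)^2$. Since $w$ is Lipschitz, (\ref{slob}) gives
\[
[\theta]_s\le\Big(n^{2s-1}\sum_kp_kD_k\Big)^{1/2}+O_p(\rho).
\]
Put $\mu=(1+2\epsilon)\rho^2/(2\bar v)$. With probability tending to one, $\sum_i\delta_i^2a_{i+l}^2\le2\mu\sum_i\delta_i^2$ for all $l\ge0$. Since $c_i\ge e^{-a_i^2/2}$, Jensen's inequality then gives
\[
E(D_k|\x)\le2(1-e^{-k\mu})\sum_i\delta_i^2 .
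\]
Each increment $z_{i+k}-z_i$ has conditional variance at most $C\min(1,k\mu)$. By the Markov property, the correlation of the increments at $i$ and $j>i+k$ is at most $\cov(z_{i+k},z_j|\x)$ in absolute value. So the conditional standard deviation of $D_k$ is $o_p\{n\rho^2\min(1,k\mu)\}$, uniformly in $k\le n/\log n$. Larger $k$ contribute $O_p(\rho^2\log n)$ to $n^{2s-1}\sum p_kD_k$. By Minkowski's inequality,
\[
[\theta]_s^2\le\{1+o_p(1)\}\,n^{2s}\rho^2\sum_k2p_k(1-e^{-k\mu})+o_p(1).
\]
The sum is asymptotic to $\mu^{2s}/\cos\pi s$ if $s<1/2$, and to $(2/\pi)\mu\log(1/\mu)$ if $s=1/2$. In both cases the bound tends to $(1+2\epsilon)^{2s}(1-\eta/2)^{4s+2}L^2$, which is less than $L^2$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tselect}]
The proof of Lemma~\ref{lkey} applies to $\Delta^\circ_{n,k}$ with $f=\theta\mathbf 1_{[1,n]}$, the null being $f=0$. So each of the $2p$ statistics is $O_p(1)$ when the corresponding mean square or variance is zero. Otherwise it is at least $c\varrho_n^2n^{1-\kappa/2}>\chi_n$, with probability tending to one.
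\end{proof}

\begin{proof}[Proof of Theorem~\ref{tadapt}]
(i) Both $C_s$ and $\|K^{[s]}\|$ are continuous in $s$. So there is a finite set of pairs $(K,\kappa)$ such that, for every $s\in[s_1,s_2]$, one of them has $|\kappa-1/(2s)|\le\epsilon$ and $\|K\|+\|K^{[s]}\|\le(1+\epsilon)C_s$. Let $m$ run over the powers of $1+\epsilon$ in $[n^c,n^{1-c}]$, with $c$ small. By Lemma~\ref{lkey}(i),
\[
\alpha_n(\phi_n)\le C\log n\,[\Phi\{-(1+\epsilon/2)u_n\}+n^{-c}]\to0 .
\]
By (\ref{match}), for each $(s,L)$ some triple has $u_n\sigma_n+\Lambda_n\le(1+C\epsilon)\rho_n^2(u_n)$. For small $\epsilon$, Lemma~\ref{lkey}(ii) shows that its statistic is at least $(1+\eta)u_n-O_p(1)$ on the alternative.

(ii) Choose $J\asymp\log n/(\log\log n)^2$ values of $s$ in $[s_1,s_1+1/\log\log n]$ whose windows $m^{(j)}=m_n(u_n)$ differ from each other by factors of at least $\log n$. For each, construct the path in the proof of Theorem~\ref{tsmooth}(ii), with $u=u_n$, $L=L_1$, and the $\psi$ and $w$ chosen for $s_1$. By (\ref{match2}), each path lies in its alternative with probability tending to one, uniformly in $j$.

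Condition on $\x$. Let $\mathbf D_j$ be the matrices in Lemma~\ref{llow}, and $\mathcal L_j$ the likelihood ratios with respect to $\bb\equiv0$. With probability tending to one there is a fixed $\eta'>0$ such that $\|\mathbf D_j\|_F^2/4\le(1-2\eta')\log\log n$ for all $j$. The band structure gives, for $m^{(j)}<m^{(k)}$,
\[
|\operatorname{tr}(\mathbf D_j\mathbf D_k)|\le Cu_n^2(m^{(j)}/m^{(k)})^{1/2}+o(1)\to0 .
\]
Hence $E_0(\mathcal L_j\mathcal L_k)=\det(\mathbf I-\mathbf D_j\mathbf D_k)^{-1/2}\to1$ for $j\ne k$.

Under the $j$th path, $\log\mathcal L_j$ has mean $\{1+o(1)\}\|\mathbf D_j\|_F^2/4$ and variance $O(\log\log n)$. So $\tilde{\mathcal L}_j=\mathcal L_j\mathbf 1\{\mathcal L_j\le(\log n)^{1-\eta'}\}$ satisfies $E_0\tilde{\mathcal L}_j\to1$ and $E_0\tilde{\mathcal L}_j^2=o(J)$. It follows that $J^{-1}\sum\tilde{\mathcal L}_j\to1$ in mean square, and $E_0|J^{-1}\sum\mathcal L_j-1|\to0$. The mixture of the alternatives and the null law thus merge in total variation.
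\end{proof}

\begin{proof}[Proof of Proposition~\ref{pdelay}]
The path in the proof of Theorem~\ref{tsmooth}(ii) has delay at least $cn^{1-1/(2s)}$, which proves the first claim. For the second, take $m=d_n$ and $\kappa=0$. The upper bound follows from Lemma~\ref{lkey}(i) and (iii), with $K$ supported in $(0,1)$ and $\|K\|$ close to $1$.

For the lower bound, take $\psi\ge0$ supported in $(1,1+\epsilon)$, and $w^2$ close to $v^2/\int v^2$. Then (\ref{path}) has delay $d_n$, and $\|\Psi\|^2\le1+\epsilon$. With $\rho=(1-\eta/2)\rho_n(u)$ and $\epsilon$ small, Lemma~\ref{llow} gives $[\theta]_s^2=O_p(n^{2s-1}d_n^{-2s})=o_p(1)$ and $\|\W\|_F\to u_0<u$. Conclude as in Theorem~\ref{tsmooth}(ii).
\end{proof}

\end{document}
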